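# A continuum loop algebra for $q$-deformed quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a continuum algebra of framed loop operators for $SU(2)$ quantum gravity in $3+1$ dimensions, at $q=e^{i\pi/r}$ for every $r\ge3$. Loops may intersect and overlap arbitrarily, no lattice is fixed, and the orientation preserving piecewise linear homeomorphisms of space act. The algebra is a simple $C^*$-algebra and contains deformed $T^1$ operators. It acts irreducibly on a Hilbert space with an orthonormal basis of $q$-spin networks, deforming the Ashtekar–Lewandowski representation. The vacuum is the only state in which shrinking loops take their Kauffman bracket value. The Kodama state defines a second invariant state, which we prove is the unique trace of the algebra. Its excitations therefore carry a type II$_1$ factor and form a phase inequivalent to the spin network one.

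## 1 Introduction

When the cosmological constant vanishes, the kinematics of the loop representation [1] is well understood. The states have a basis of spin networks [2]. The Hilbert spaces of all embedded graphs fit together into the continuum representation of Ashtekar and Lewandowski [3], and diffeomorphism invariance singles this representation out [4, 5].

A cosmological constant $\Lambda$ brings in the Kodama state [6], the exponential of the Chern–Simons action. In the Euclidean theory its loop transform is the Kauffman bracket [7]. This requires framed loops and, for $q$ near 1, does not come from a measure on generalized connections [8]. Major and Smolin [9] therefore proposed deforming the loop algebra itself, with $q=e^{i\pi/r}$ and $r$ of order $1/\hbar^2G^2\Lambda$. They described a commutative algebra of framed loops, a basis of $q$-spin nets, and deformed $T^1$ and area operators (see also [10]). Their guiding assumption, the *sloop hypothesis*, was that shrinking loops obey the Kauffman relations. Their aim was to describe the excitations of the Kodama state, the *Kodama phase*.

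That construction was offered as heuristic. Major later found that its $T^1$ commutator is in general inconsistent with recoupling theory at a root of unity, even after a class of modifications [11].

Subsequent work supplied parts of the picture. Lewandowski and Okołów built a continuum algebra of holonomies for compact quantum groups, which does not cover roots of unity [12]. Markopoulou and Smolin replaced graphs by surfaces carrying Chern–Simons states [13], and loops on such surfaces were later interpreted as both holonomies and exponentiated fluxes [14]. In $2+1$ dimensions, Dittrich and Geiller obtained a representation based on the Turaev–Viro vacuum [15]. The closest work to ours is that of Dittrich [16], who constructed the $3+1$ dimensional states and loop operators on the Heegaard surface of a fixed triangulation. She left open whether there is a continuum theory based on the deformed Ashtekar–Lewandowski vacuum.

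Here we construct that theory and determine its relation to the Kodama phase. There are three main results.

1. The framed loops on all triangulations generate one simple $C^*$-algebra $\mathfrak A$ (Theorem 1).
2. $\mathfrak A$ acts irreducibly and covariantly on the space of all embedded $q$-spin nets. The sloop hypothesis, read as a condition on states, determines the vacuum uniquely (Theorem 2).
3. The Kodama state has a continuum limit as a state on $\mathfrak A$. This limit is the unique trace, and it generates a type II$_1$ factor (Theorem 3).

Section 2 constructs the algebra and Section 3 its spin network representation. Sections 4 and 5 treat the $T^1$ and area operators. Section 6 treats the Kodama state, and we end with some open questions.

The results are kinematical and concern the compact group $SU(2)$. We work in the piecewise linear (PL) category, as in [17], so PL homeomorphisms play the role of diffeomorphisms. We take Chern–Simons theory on a fixed surface from the literature, in the form stated in Section 2.2. The passage to the continuum is what is new.

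## 2 The algebra of framed loops

Two features of the construction differ from [9]. First, a self-linking number is not enough to specify an operator. When a loop runs along an edge of a state, one must also say how it winds around that edge and on which side it passes the other edges. Our framed loops carry this information for all states at once. Second, the product is not commutative. Loops that meet are regulated one after the other, and the order matters.

### 2.1 Strategy

We keep from [9] the idea that an intersecting loop is a limit of non-intersecting ones. The limit must be taken so that the regulated loop eventually misses every graph on which a state might live. This happens if its barycentric coordinates involve three widely separated scales, because a straight segment offers only two. We produce the separation by raising the coordinates to a high power, a device familiar from logarithmic limit sets [18]. Each triangulation then gives a finite dimensional algebra, and refinement embeds these algebras in one another.

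### 2.2 Technical note: skein theory

Fix an integer $r\ge3$ and set
$$k=r-2,\qquad A=-e^{i\pi/2r},\qquad q=A^2,\qquad d=-q-q^{-1},\qquad [x]=\frac{\sin(\pi x/r)}{\sin(\pi/r)} .$$

For an oriented 3-manifold $W$, the skein module $\mathrm{Sk}(W)$ is the span of isotopy classes of tame framed links, modulo the Kauffman relations. A crossing equals $A$ times one smoothing plus $A^{-1}$ times the other, and a trivial loop equals $d$. Orientation preserving topological embeddings induce maps of skein modules, and isotopic embeddings induce the same map.

For an oriented surface $F$, the module $\mathrm{Sk}(F\times(0,\infty))$ is spanned by simple multicurves, framed by the surface. It is a $*$-algebra. In the product $ab$ we place $b$ at larger values of the second coordinate. The involution is reflection in that coordinate combined with complex conjugation, and it fixes simple multicurves.

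Let $Z$ be the Witten–Reshetikhin–Turaev invariant, with $Z(S^2\times S^1)=1$. Its phase ambiguity cancels in the ratios below. Write $DN$ for the double of $N$. We use the following facts [19, 20].

**(F1)** For a handlebody $N$, the form
$$\langle x,y\rangle=Z(DN;\bar x\cup y)/Z(DN)$$
on $\mathrm{Sk}(N)$ is positive semidefinite. A skein is null exactly when it gives $Z=0$ in every closed manifold containing $N$, whatever link lies outside. In particular, embeddings of handlebodies preserve null skeins. The quotient $V(N)$ by the null skeins is the state space of $\partial N$.

**(F2)** The admissible colourings of a trivalent spine of $N$ by $0,\dots,k$ form an orthogonal basis of $V(N)$. The squared norms are
$$\prod_{\rm vertices}\theta(a,b,c)\Big/\prod_{\rm edges}\Delta_n>0,\qquad \Delta_n=(-1)^n[n+1], \tag{1}$$
where $\theta$ is the theta net. A loop encircling a line of colour $n$ multiplies it by
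$$\lambda_n=-2\cos\frac{(n+1)\pi}{r},\qquad d=\lambda_0<\lambda_1<\dots<\lambda_k. \tag{2}$$

**(F3)** A closed surface $S$ with points coloured $\mathbf n=(n_p)$ has a state space $V(S;\mathbf n)$, on which skeins in the punctured surface act. Cutting $S$ along disjoint circles expresses this space as a sum, over colours of the circles, of tensor products of the spaces of the pieces. For connected $S$ of genus $g$,
$$\dim V(S;\mathbf n)=\sum_{l=0}^k s_l^{\,2-2g}\prod_p\chi_{n_p}(l), \tag{3}$$
$$s_l=\sqrt{\frac2r}\,\sin\frac{(l+1)\pi}r,\qquad \chi_n(l)=\frac{\sin\big((n+1)(l+1)\pi/r\big)}{\sin\big((l+1)\pi/r\big)} .$$
The space vanishes if $\sum n_p$ is odd. It also vanishes for a sphere with a single nonzero colour, so $Z=0$ for any network that crosses an embedded sphere just once, in a nonzero colour.

**(F4)** The trace of a skein on $V(S;\mathbf n)$ is $Z$ of $S\times S^1$ with the skein and the coloured circles $\{p\}\times S^1$ inserted. Surgery on a framed link can be replaced, inside $Z$, by inserting a fixed linear combination of its colourings.

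### 2.3 Framed loops

Let $\Sigma$ be a closed, connected, oriented PL 3-manifold. Its triangulations form a directed set under subdivision, written $K\le K'$. Every PL graph or surface is a subcomplex of some triangulation [21]. We write $K^1$ for the 1-skeleton of $K$ and $\hat K$ for its barycentric subdivision.

Each vertex $u$ of $K$ defines a barycentric coordinate $x_u:\Sigma\to[0,1]$. At most four of these are nonzero at any point. For $t>0$ define
$$h_t:\quad x_u\longmapsto x_u^t\Big/\sum_v x_v^t . \tag{4}$$
These homeomorphisms satisfy $h_sh_t=h_{st}$ and preserve every simplex of $\hat K$. We call them the $K$-flow.

List the coordinates of a point as $x_{(1)}\ge x_{(2)}\ge\cdots$, and put
$$\varphi_K=x_{(3)}/x_{(1)},\qquad\text{so that}\qquad \varphi_K\circ h_t=\varphi_K^{\,t}.$$
This function is 0 exactly on $K^1$ and 1 exactly on the dual 1-skeleton. The sets
$$N_K=\{\varphi_K\le\tfrac12\},\qquad Y_K=\{\varphi_K\ge\tfrac12\}$$
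are the handlebodies of the usual Heegaard splitting. Their common boundary $S_K$ has genus one more than the number of tetrahedra. The flow identifies $\{0<\varphi_K<1\}$ with $S_K\times(0,\infty)$.

Now let
$$X_K=\Sigma\setminus\hat K^1 .$$
This is the set of points whose coordinates take at least three distinct nonzero values. Each edge of $\hat K$ lying in neither $K^1$ nor the dual 1-skeleton is a flow line and punctures $S_K$ once. Hence
$$X_K=F_K\times(0,\infty),$$
where $F_K$ is the punctured surface. There is one puncture for each incidence of a vertex or edge of $K$ with a triangle or tetrahedron. The punctures record the ways in which an edge of a finer graph could leave $K^1$.

A **framed loop** is a framed knot or link $L\subset X_K$, for some $K$. It stands for the family $h_t(L)$, which collapses onto $K^1$ as $t\to\infty$. Since $\pi_1(F_K)\to\pi_1(N_K)$ is onto, every closed edge path arises in this way up to retracing, however it intersects itself. A **sloop** is a simple closed curve on $F_K$ that bounds a disc in $N_K$. Examples are the small circles around the punctures and the meridians of the edges.

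Let $C_K\subset F_K$ be the compact surface obtained by removing small discs around the punctures. Then $X_K$ is an open handlebody with core $C_K\times I$. Define
$$\mathfrak A_K=\mathrm{Sk}(X_K)/\{\text{null skeins}\},\qquad \tau_K(a)=\langle\emptyset,a\rangle .$$
The double of $C_K\times I$ is $(C_K\times S^1)\cup(\partial C_K\times D^2)$. Rotating the circle gives $\tau_K(ab)=\tau_K(ba)$ and $\langle a,b\rangle=\tau_K(a^*b)$. The null skeins thus form a $*$-ideal, and $\mathfrak A_K$ is a finite dimensional $C^*$-algebra with faithful trace $\tau_K$. This trace is the Yang–Mills measure of [22].

The structure of $\mathfrak A_K$ is known in other guises [23, 24]. We include the short proof.

**Lemma 1.** *With $\mathbf n$ running over the colourings of the punctures,*
$$\mathfrak A_K\cong\bigoplus_{\mathbf n}\operatorname{End}V(S_K;\mathbf n). \tag{5}$$

*Proof.* Null skeins act as zero by (F1), so the map is defined. The double of $C_K\times I$ is obtained from $S_K\times S^1$ by surgery on the circles through the punctures. By (F4), $\tau_K$ is a linear combination of the traces on the blocks. If $a$ vanishes in every block, then $\tau_K(a^*a)=0$, so $a=0$.

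Cutting $\partial(C_K\times I)$ into two copies of $C_K$ gives $\dim\mathfrak A_K=\sum_{\mathbf n}(\dim V(S_K;\mathbf n))^2$. The map is therefore onto. ∎

### 2.4 Equivalence under refinement

For $R\ge1$, let $X_K(R)$ be the open set on which there are vertices $u,v,w$ with
$$x_u>R\,x_v>R^2x_w>0 .$$
Then $X_K(1)=X_K$ and $h_tX_K(R)=X_K(R^t)$. A compact subset of $X_K$ lies in $X_K(R_0)$ for some $R_0>1$. Hence $h_t$ carries it into any given $X_K(R)$ for all large $t$. Also $\varphi_K<1/R$ on $X_K(R)$, because at most two coordinates can exceed $x_v$.

The next lemma is the key step.

**Lemma 2.** *For $K\le K'$ there is a constant $M>1$ such that:*

*(a) $X_K(MR)\subset X_{K'}(R)$ for all $R\ge1$;*

*(b) $\varphi_K$ strictly decreases along the $K'$-flow wherever $0<\varphi_K<1/M$.*

*Proof.* The coordinates $y_i$ of $K'$ satisfy $x_u=\sum_i m_{ui}y_i$, with constants $0\le m_{ui}\le1$. Let $m$ be the least nonzero $m_{ui}$, and put $M=4/m$.

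(a) At a point where $x_u>0$, choose the index $u'$ that maximizes $m_{ui}y_i$. Then
$$m\,y_{u'}\le x_u\le4y_{u'} .$$
So $x_u>MRx_v>0$ implies $y_{u'}>Ry_{v'}>0$. Apply this to the pairs $(u,v)$ and $(v,w)$.

(b) Along the $K'$-flow, $x_u$ equals $\sum_im_{ui}y_i^s$ times a factor independent of $u$. For $x_u>0$, the numbers $\rho_i=m_{ui}y_i/x_u$ form a probability distribution on at most four indices. The logarithmic derivative of the sum at $s=1$ is
$$\ell_u=\sum_i\rho_i\log y_i=\log x_u+\sum_i\rho_i\log\rho_i-\sum_i\rho_i\log m_{ui}.$$
Thus $-\log4\le\ell_u-\log x_u\le-\log m$, and
$$\frac{d}{ds}\log\frac{x_w}{x_u}\bigg|_{s=1}=\ell_w-\ell_u\le\log\Big(M\frac{x_w}{x_u}\Big).$$
Every ratio $x_w/x_u$ therefore strictly decreases while it lies in $(0,1/M)$. The function $\varphi_K$ is continuous and equals one of these finitely many ratios at each point, so it does too. ∎

By part (a), a link $L\subset X_K$ has $h_t(L)\subset X_{K'}$ for all large $t$. In particular, $h_t(L)$ eventually misses any given PL graph. Its isotopy class in $X_{K'}$ is then independent of $t$. Isotopies and skein relations have compact support, so together with (F1) this defines a linear map
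$$\iota_{KK'}:\mathfrak A_K\to\mathfrak A_{K'},\qquad L\mapsto h_t(L)\quad(t\gg1). \tag{6}$$

**Lemma 3.** *The map $\iota_{KK'}$ is induced by an orientation preserving embedding $e:C_K\to F_{K'}$. It is an injective unital $*$-homomorphism, and $\iota_{K'K''}\,\iota_{KK'}=\iota_{KK''}$.*

*Proof.* Choose $t$ with $h_t(C_K)\subset X_K(M)$. This surface lies in $X_{K'}$ and in the level set $\varphi_K=2^{-t}<1/M$. By Lemma 2(b), each $K'$-flow line meets it at most once, and crosses it in the same direction as the $K$-flow.

Projection along the $K'$-flow therefore gives an orientation preserving embedding $e:C_K\to F_{K'}$. Sliding along the flow lines isotopes $h_t(C_K)$ to $e(C_K)$ inside $X_{K'}$. So $\iota_{KK'}$ agrees with $e$ on simple multicurves, which span. An orientation preserving embedding of surfaces induces a unital $*$-homomorphism.

For the composition law, let $M'$ be the constant of the pair $K'\le K''$. By Lemma 2(a), $h_t(L)\subset X_{K'}(M')$ for large $t$. Running the $K'$-flow forward keeps this link inside $X_{K'}(M')\subset X_{K''}$, so it does not change its class in $X_{K''}$.

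Finally, if $K'\ge\hat K$ then $X_{K'}\subset X_K$, and this inclusion induces a left inverse of $\iota_{KK'}$. Any subdivision of $K$ has a further subdivision of this kind, so injectivity holds in general. ∎

### 2.5 The operator algebra

We define the **deformed loop algebra** to be the $C^*$-inductive limit
$$\mathfrak A=\varinjlim_K\mathfrak A_K ,$$
and write $T[L]$ for the element given by a framed loop $L$. It is self-adjoint when $L$ is a simple curve on $F_K$.

The construction uses only barycentric coordinates. An orientation preserving PL homeomorphism $f$ carries $K$ and its flow to $fK$ and its flow. It therefore acts on $\mathfrak A$ by the automorphism $T[L]\mapsto T[fL]$.

Loops that collapse onto disjoint sets commute, since their regulated versions can be moved past each other. If two simple curves on $F_K$ cross once, then
$$T[\alpha]T[\beta]=A\,T[\alpha*\beta]+A^{-1}T[\alpha*\beta^{-1}], \tag{7}$$
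where $\alpha*\beta^{\pm1}$ denote the two smoothings. Reversing the order exchanges $A$ and $A^{-1}$. At $A=-1$ this is the Mandelstam identity.

**Theorem 1.** *The algebra $\mathfrak A$ is simple and has at most one tracial state.*

*Proof.* Fix $K$ and take $K'\ge\hat K$. Let $Q$ be the closure of $S_{K'}\setminus e(C_K)$.

We first show that $Q$ is connected. Since $S_{K'}$ misses $K'^1\supset\hat K^1$, it lies in $X_K$. The composite $C_K\to S_{K'}\subset X_K$ is homotopic, along the two flows, to the inclusion of $C_K$, which is a homotopy equivalence. So $H_1(C_K;\mathbb Z_2)\to H_1(S_{K'};\mathbb Z_2)$ is injective. A component of $Q$ bounded by only some of the circles of $\partial C_K$ would make their sum null-homologous in $S_{K'}$ but not in $C_K$. Hence $Q$ is connected. Its genus $g$ tends to infinity as $K'$ is refined, because the genus of $S_{K'}$ does.

Let $\mathbf n$ and $\mathbf n'$ label nonzero blocks of $\mathfrak A_K$ and $\mathfrak A_{K'}$. Cut $S_{K'}$ along $e(\partial C_K)$. By (F3), block $\mathbf n$ occurs in block $\mathbf n'$ with multiplicity
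$$\mu(\mathbf n,\mathbf n')=\dim V(Q;\mathbf n,\mathbf n'),$$
where the boundary circles of $Q$ are treated as coloured points.

Now apply (3). We have $\chi_n(0)=[n+1]$, $\chi_n(k)=(-1)^n[n+1]$ and $s_k=s_0$. Both colourings have even sum, so the terms $l=0$ and $l=k$ are equal. For $0<l<k$ we have $s_l\ge2\cos(\pi/r)\,s_0$. Also $|\chi_n(l)|\le[n+1]$, because the $\chi_n(l)$ are the eigenvalues of a fusion matrix whose Perron–Frobenius eigenvalue is $[n+1]$. For $g\ge1$ it follows that
$$\mu(\mathbf n,\mathbf n')=2s_0^{\,2-2g}\prod_p[n_p+1]\prod_{p'}[n'_{p'}+1]\;\big(1+\delta(\mathbf n,\mathbf n')\big), \tag{8}$$
$$|\delta|\le\epsilon_g:=\frac{k-1}2\Big(2\cos\frac\pi r\Big)^{2-2g}.$$
The bound is uniform in $\mathbf n$ and $\mathbf n'$. It is zero for $r=3$, and it tends to zero as $g\to\infty$ for $r\ge4$.

A nonzero closed ideal of $\mathfrak A$ meets some $\mathfrak A_K$, and so contains one of its blocks. Choose $K'$ with $\epsilon_g<1$. Then every multiplicity is positive, so the ideal meets every block of $\mathfrak A_{K'}$ and contains 1. This proves simplicity.

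A tracial state restricts on $\mathfrak A_K$ to $\sum_{\mathbf n}w(\mathbf n)\operatorname{Tr}_{\mathbf n}$, and likewise on $\mathfrak A_{K'}$ with weights $w'\ge0$. The weights satisfy
$$w(\mathbf n)=\sum_{\mathbf n'}\mu(\mathbf n,\mathbf n')\,w'(\mathbf n').$$
By (8), $w(\mathbf n)$ equals $w(\mathbf 0)\prod_p[n_p+1]$ up to a factor between $\frac{1-\epsilon_g}{1+\epsilon_g}$ and its inverse. Letting $g\to\infty$ gives exact equality, and normalization fixes $w(\mathbf 0)$. The state is thus determined on every $\mathfrak A_K$. ∎

In particular, $\mathfrak A$ has no nonzero commutative quotient. There is no representation in which all of these loops commute.

## 3 The representation on $q$-spin nets

Let $\mathcal H_K=V(N_K)$, which is the block $\mathbf n=\mathbf 0$ of (5). For $K\le K'$, the flow shrinks any skein in $N_K$ into $N_{K'}$. This gives maps
$$\eta:\mathcal H_K\to\mathcal H_{K'},\qquad \psi\mapsto h_t(\psi)\quad(t\gg1).$$
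They are induced by inclusions of small neighbourhoods of the 1-skeleta, so they compose correctly.

Extend a trivalent spine of $N_K$ to one of $N_{K'}$. Then $\eta$ gives colour 0 to the new edges. Since $\theta(n,n,0)=\Delta_n$ and $\Delta_0=1$, formula (1) shows that $\eta$ is an isometry. Let
$$\mathcal H=\overline{\varinjlim_K\mathcal H_K},$$
and let $\Omega$ be the empty link.

For each PL graph $\Gamma\subset\Sigma$, choose a framing and a trivalent resolution of its vertices. Take the admissible colourings that are nonzero on every edge of $\Gamma$, normalized by (1). As $\Gamma$ varies, these **$q$-spin nets form an orthonormal basis of $\mathcal H$**. They span by (F2), after erasing edges of colour 0. Nets on different graphs are orthogonal because, in a triangulation containing both, some edge has colour 0 in one and not in the other. The inner product postulated in [9] thus follows from (F1).

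A framed loop acts on $\mathcal H_K$ by being laid outside the state:
$$T[L]\,\psi=h_s(L)\cup h_t(\psi),\qquad 1\ll s\ll t. \tag{9}$$
This is a $*$-representation of $\mathfrak A_K$, as one sees by sliding $L$ across the boundary in (F1).

We now check cylindrical consistency:
$$\iota(a)\,\eta(\psi)=\eta(a\psi)\qquad(a\in\mathfrak A_K,\ \psi\in\mathcal H_K). \tag{10}$$
Take $s$ so large that $h_s(L)$ lies in $X_{K'}$ and in the interior of $N_{K'}$. This link is compact and misses $K'^1$, so $\varphi_{K'}\ge\delta>0$ on it. For large $t$ we have $\varphi_{K'}<\delta$ on $h_t(\psi)$. The link $h_s(L)\cup h_t(\psi)$ then represents both sides of (10).

Representations of $C^*$-algebras are contractive, so (10) defines a representation $\pi$ of $\mathfrak A$ by bounded operators on all of $\mathcal H$.

**Theorem 2.** *The representation $\pi$ is faithful and irreducible. Orientation preserving PL homeomorphisms are implemented by unitaries fixing $\Omega$. The vacuum $\omega_0(a)=\langle\Omega,\pi(a)\Omega\rangle$ is the only state $\omega$ on $\mathfrak A$ such that*
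$$\omega(T[\sigma])=d\qquad\text{for every sloop }\sigma. \tag{11}$$

*Proof.* Faithfulness follows from simplicity. Covariance holds because a homeomorphism $f$ maps $\mathcal H_K$ unitarily to $\mathcal H_{fK}$, compatibly with $\eta$ and (9).

By Lemma 1, $\mathfrak A_K$ acts on $\mathcal H_K$ as its full matrix algebra. Hence $\Omega$ is cyclic, and $\omega_0$ is pure on each $\mathfrak A_K$. It is therefore pure on $\mathfrak A$, and $\pi$ is irreducible.

A sloop is an untwisted unknot in $N_K$, so $T[\sigma]\Omega=d\,\Omega$ and $\omega_0$ satisfies (11).

Conversely, suppose $\omega$ satisfies (11), and fix $K$. The sloop around a puncture $p$ acts on block $\mathbf n$ as $\lambda_{n_p}$. By (2), this is at least $d$, with equality only if $n_p=0$. So $\omega$ vanishes on every block except $\mathbf n=\mathbf 0$, and is given on $\mathfrak A_K$ by a density matrix on $\mathcal H_K$.

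The same argument, applied to the meridian of each edge of $K$, shows that this density matrix is supported where all edges have colour 0. Admissibility then forces the internal colours at the vertices to vanish too, so the support is $\mathbb C\Omega$. Thus $\omega=\omega_0$ on every $\mathfrak A_K$. ∎

The ordinary loop representation is recovered as $r\to\infty$. Expanding a fixed link in the basis (F2) involves only boundedly many colours. For large $r$ the coefficients are fixed Laurent polynomials in $A$ divided by products of quantum integers, so they converge to their values at $A=-1$. There a link is the product of the functions $-\operatorname{tr}U$ of the holonomies along its components [25], and (1) is the squared Haar norm of a spin network [22]. Hence the matrix elements of $T[L]$ between fixed links converge to those of the Wilson loop in the Ashtekar–Lewandowski representation.

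## 4 The deformed $T^1$ operators

The momenta need not be added to $\mathfrak A$, because they are already in it. Let $\alpha$ be a simple curve on $F_K$ and $\sigma$ a sloop disjoint from it. Let $\alpha'$ be their band sum along an arc in $F_K$. Define
$$T^1[\alpha,\sigma]=\frac{T[\alpha']-T[\alpha]}{q-q^{-1}}\in\mathfrak A. \tag{12}$$

Suppose that a state crosses the disc bounded by $\sigma$ with total colour $n=2j$. Then $\alpha'$ differs from $\alpha$ by one full winding around this line. In the fusion channels $n+1$ and $n-1$, the winding acts as $q^{\varepsilon n}$ and $q^{-\varepsilon(n+2)}$, where $\varepsilon=\pm1$ is its handedness [20]. So (12) inserts a coupling with eigenvalues
$$\frac{q^{\varepsilon n}-1}{q-q^{-1}}\ \longrightarrow\ \varepsilon j,\qquad \frac{q^{-\varepsilon(n+2)}-1}{q-q^{-1}}\ \longrightarrow\ -\varepsilon(j+1)$$
as $r\to\infty$. The limits are the eigenvalues of $2\varepsilon\,\mathbf J\cdot\mathbf S$ on spin $j\otimes\frac12$. This is the grasping action of the ordinary $T^1$ operator.

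All commutators of these operators lie in $\mathfrak A$ and follow from the Kauffman relation. In the basic case, $\beta$ is a simple curve that crosses $\sigma$ and $\alpha'$ once each and misses $\alpha$. Then (7) gives
$$\big[T^1[\alpha,\sigma],\,T[\beta]\big]=\frac{T[\alpha'*\beta]-T[\alpha'*\beta^{-1}]}{A+A^{-1}} . \tag{13}$$
At $A=-1$ this is the commutator of [1], up to normalization. For $q\ne1$ the right side contains $\alpha'$, which itself winds around the state, in place of $\alpha$. It is therefore not of the form excluded in [11].

## 5 The area operator

On a fixed triangulation, area can be measured by loops that encircle edges [16]. Sloops do the same in the continuum.

Let $\mathcal S$ be a closed, cooriented PL surface that is a subcomplex of $K$. For each vertex $v\in\mathcal S$, let $\sigma_v$ be a sloop running around $v$, parallel to $\mathcal S$ on its positive side. It encircles exactly the edges that leave $v$ on that side. If their total colour is $2j$, then (2) gives
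$$\frac{T[\sigma_v]-d}{4\sin^2(\pi/r)}=\frac{\lambda_{2j}-\lambda_0}{4\sin^2(\pi/r)}=[j][j+1]. \tag{14}$$
On $\mathcal H_K$ define
$$\mathrm{Area}(\mathcal S)=\ell_P^2\sum_{v\in\mathcal S}\left(\frac{T[\sigma_v]-d}{4\sin^2(\pi/r)}\right)^{1/2}.$$
The terms commute because the sloops are disjoint.

Under refinement, the new edges have colour 0. The term at an old vertex is therefore unchanged, and the term at a new vertex vanishes. So the definition is cylindrically consistent. The operator is diagonal in a $q$-spin net basis adapted to $\mathcal S$, and hence essentially self-adjoint, with eigenvalues
$$\ell_P^2\sum_v\sqrt{[j_v][j_v+1]},\qquad j_v\in\{0,\tfrac12,\dots,\tfrac k2\}. \tag{15}$$
Unlike the eigenvalues found in [9, 10], these are given by the deformed Casimir. For networks crossing $\mathcal S$ transversally, they tend to the usual ones as $r\to\infty$.

## 6 The Kodama state and its excitations

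In the loop representation, the Kodama state is the Chern–Simons functional $\psi\mapsto Z(\Sigma;\psi)$. By (F1) it is represented on each $\mathcal H_K$ by a vector $\kappa_K$:
$$\langle\kappa_K,\psi\rangle=Z(\Sigma;\psi).$$
Up to normalization, $\kappa_K$ is the state of the empty outer handlebody $Y_K$. Gluing gives
$$\|\kappa_K\|^2=Z(DN_K)\,Z(DY_K)=s_0^{\,2-2g},$$
where $g$ is the genus of $S_K$. This diverges under refinement, so the Kodama state is not a vector of $\mathcal H$.

Its expectation values nevertheless have a limit. Define states on $\mathfrak A$ by
$$\omega_K(a)=\langle\kappa_K,\pi(a)\kappa_K\rangle/\|\kappa_K\|^2 .$$
For $a\in\mathfrak A_K$, gluing two copies of $Y_K$ gives
$$\omega_K(a)=Z(DY_K;a)/Z(DY_K), \tag{16}$$
with $a$ placed in one copy. Here we identify the interior of $Y_K$ with $\Sigma\setminus K^1$.

**Theorem 3.** *If $a\in\mathfrak A_K$ and $K'\ge\hat K$, then*
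$$\omega_{K'}(a)=\tau_K(a). \tag{17}$$
*Consequently the states $\omega_{K'}$ converge weakly to a state $\tau$, which is the unique tracial state of $\mathfrak A$. It is invariant under orientation preserving PL homeomorphisms. Its GNS representation generates a type II$_1$ factor and is disjoint from $\pi$.*

*Proof.* The handlebody $X_K=\Sigma\setminus\hat K^1$ has the dual graph of $\hat K$ as a spine. Resolve each four-valent vertex of this graph into two trivalent ones inside its tetrahedron. By (F2), the colourings $u$ of the resolved graph form a basis of $\mathfrak A_K$, and $\tau_K(u)=0$ unless $u$ is empty. Both sides of (17) equal 1 on the empty colouring. It remains to show that $\omega_{K'}(u)=0$ for all the others.

If $u$ is not empty, admissibility implies that the edge dual to some triangle $\Delta$ of $\hat K$ has nonzero colour. The network crosses $\Delta$ exactly once. Since $h_t$ preserves $\Delta$, so does $h_t(u)$.

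For large $t$, the network $h_t(u)$ represents $\iota_{KK'}(u)$ and misses $K'^1$. The crossing point therefore lies in the interior of a triangle $\Delta'\subset\Delta$ of $K'$, and $h_t(u)$ meets $\Delta'$ nowhere else. This triangle gives a properly embedded disc in $Y_{K'}$, whose double is a sphere in $DY_{K'}$. The network crosses that sphere once, in a nonzero colour. By (F3) and (16), $\omega_{K'}(u)=0$. This proves (17).

The states $\omega_{K'}$ are thus eventually constant on each $\mathfrak A_K$. They have norm one, so they converge on all of $\mathfrak A$. The limit $\tau$ restricts to $\tau_K$ on $\mathfrak A_K$ and is therefore tracial. It is unique by Theorem 1, and so invariant under every automorphism.

A unique tracial state is extremal among traces, so its GNS representation generates a finite factor. This factor contains a copy of the simple, infinite dimensional algebra $\mathfrak A$, so it is of type II$_1$. Since $\pi$ generates a type I factor, the two representations are disjoint. ∎

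The GNS space of $\tau$ is spanned by loop operators acting on the Kodama state. It is thus a precise version of the Kodama phase, the space of excitations $\Psi_{CS}[A]\,T_\gamma[A]$.

In [9], one representation was expected both to describe this phase and to satisfy the sloop hypothesis. In the present algebra these requirements, imposed on states, select two inequivalent representations. The Kauffman bracket is the amplitude between their reference states:
$$\langle\kappa_K,T[L]\,\Omega\rangle=Z(\Sigma;L).$$

## 7 Discussion

Since $\omega_0$ and $\tau$ are both invariant, the uniqueness theorem of [4] has no literal analogue for $\mathfrak A$. Theorem 2 replaces it, with the sloop hypothesis as the selecting condition. We have not classified all the invariant states.

Theorem 3 resembles a result obtained by very different means. Chandrasekaran, Longo, Penington and Witten found that the observables of a de Sitter static patch form a type II$_1$ algebra, whose trace is empty de Sitter space [26]. The Kodama state is semiclassically associated with de Sitter space, and here it too is the trace of a II$_1$ factor. At present this is only an analogy. Their algebra is Lorentzian and dressed to an observer, while ours is kinematical and covers all of $\Sigma$.

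Lemma 2 uses the linearity of subdivisions, so semianalytic graphs would need a different regulator. The argument otherwise rests on general properties of Chern–Simons theory, and we expect it to extend to other compact gauge groups.

Finally, we have not imposed the Hamiltonian constraint. Graph-changing holonomies and their momenta now belong to one algebra, so a regulated constraint built from them can be compared in the spin network and Kodama phases.
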